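\documentclass[onecolumn,pre,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}
\begin{document}

\title{Constant coherence resonance without blocking of noise: Exact strong-noise laws for the FitzHugh-Nagumo model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Constant coherence resonance (CCR) is the survival of regular spiking in an excitable system at high noise level. It was reproduced numerically in [Md. Nurujjaman, arXiv:0910.0681] by switching the noise off during each spike. We prove that no such rule is needed. We let Gaussian white noise of amplitude $D$ act on the FitzHugh-Nagumo model at all times, and take $D\to\infty$ with the other parameters fixed. If the noise modulates the linear gain or a conductance, the coefficient of variation $NV$ of the interspike intervals tends to the universal constant $\sqrt{7/24}$, and the frequency grows as $D^2/\ln^2D$. We obtain the limiting interval distribution and show that successive intervals have correlation $1/14$. For a coupling that vanishes at two voltages, $NV^2$ falls as $(\ln D)/D$, with an explicit prefactor, so that the spiking becomes perfectly regular. For additive noise in the fast equation, $NV$ diverges.
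\end{abstract}

\maketitle

\section{Introduction}

In coherence resonance (CR), an excitable system spikes most regularly at an intermediate noise level, and stronger noise spoils the regularity~\cite{pk,review}. An experiment on a unijunction transistor oscillator showed a different behavior. The coherence persisted at high noise level, while the frequency rose~\cite{ujt}. Nurujjaman~\cite{source} called this constant coherence resonance (CCR). He reproduced it in simulations of the FitzHugh-Nagumo (FHN) model by freezing the noisy control parameter for one full cycle after each threshold crossing. That rule removes the destructive effect of noise by hand. It leaves open whether the FHN equations can show CCR when the noise is never switched off.

The closest analytical results that we know concern other models or other limits. For the quadratic integrate-and-fire neuron, or equivalently the Stratonovich theta neuron, the coefficient of variation $NV$ tends to $1/\sqrt3$ at strong noise~\cite{sigeti,llb}. That model is one dimensional, and its spike is a blow-up followed by a reset. For phase oscillators with additive noise, $NV$ grows without bound~\cite{zheng}. In FHN systems, self-induced stochastic resonance gives nearly periodic spiking with a noise dependent frequency, but in a joint limit of weak noise and infinite separation of time scales~\cite{freidlin,muratov}. Noise applied to the nonlinearity of an FHN circuit has been found experimentally to improve its response~\cite{circuit}.

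Here we solve the strong-noise limit of the two dimensional FHN model, with no blocking, no reset and no assumption of separated time scales. Parametric noise gives the plateau $NV=\sqrt{7/24}\approx0.540$, which lies below $1/\sqrt3\approx0.577$ (Theorem~\ref{th:one}). A coupling with two zeros gives $NV\to0$, which is more than CCR requires (Theorem~\ref{th:two}). Additive noise gives $NV\to\infty$ (Theorem~\ref{th:zero}). To our knowledge, these laws are new.

Section~\ref{sec:mech} describes the mechanism in physical terms. Section~\ref{sec:model} sets up the model and the basic estimates. The three theorems are stated, proved and discussed in Section~\ref{sec:results}, and Section~\ref{sec:concl} concludes.

\section{Excitable dynamics under strong noise}
\label{sec:mech}

This section is only a guide, and the proofs do not rely on it. Suppose that the noise enters the equation of the fast variable $x$ through a factor $g(x)$. We call a zero of $g$ a \emph{gate}. However strong the noise is, the direction in which $x$ can cross a gate is decided by the recovery variable $y$ alone.

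Beyond a gate, the logarithm of the distance to it moves like a Brownian particle between two walls. The outer wall is produced by the cubic term. The inner wall lies at the gate, and it reflects or absorbs according to the value of $y$. The walls are a distance of order $\ln D$ apart, and $y$ changes appreciably only near the outer one.

The picture of a logarithmic variable between two walls is borrowed from disordered systems. A linear oscillator with white-noise damping is equivalent to the eigenvalue problem of a supersymmetric random Hamiltonian. The density of its nodes obeys an inverse square logarithmic law~\cite{comtet}, and Texier found the distribution of their spacings~\cite{texier}. Reflected Brownian motion also appears in strong-noise limits of one dimensional diffusions~\cite{bauer}. In the linear problem the spacings are independent. In our problem the cubic term limits the amplitude, and $y$ carries memory from one crossing to the next.

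The consequences can be summarized as follows. (a) After a gate opens, $y$ overshoots until $x$ finds its way back to the gate. (b) The next half-cycle must undo this overshoot, which supplies a refractory period. (c) With one gate, all these stages have durations of the same order, so $NV$ tends to a constant. (d) With two gates, $y$ must cross a fixed hysteresis gap in many small steps, and their fluctuations average out.

\section{Formulation of the model}
\label{sec:model}

We consider
\begin{equation}
\epsilon\,dx=[h(x)-y]\,dt+D\,g(x)\circ dW,\qquad dy=(x+a)\,dt,\qquad h(x)=x-\frac{x^3}{3},
\label{fhn}
\end{equation}
where $W$ is a standard Wiener process. The product is of Stratonovich type, as is appropriate for physical noise with a short correlation time. The parameters $\epsilon>0$ and $a>1$ are fixed and otherwise arbitrary, so the noiseless system has a stable rest state. We treat three couplings.
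\begin{enumerate}
\item[(i)] \emph{One gate:} $g=x-x_0$, with any $x_0\ne-a$. This is a fluctuating conductance with reversal potential $x_0$. For $x_0=0$ the noise modulates the gain $r$ in $\epsilon\dot x=rx-x^3/3-y$ around $r=1$. The gain is a control parameter, with Hopf threshold $r=a^2$.
\item[(ii)] \emph{Two gates:} $g$ is $C^2$, equals $|x|-x_*$ for $|x|\ge x_*/2$, and is negative for $|x|<x_*$. Here $0<x_*\le1$.
\item[(iii)] \emph{No gate:} $g=1$.
\end{enumerate}
In each case the drift of $\epsilon x^2+y^2$ is at most a constant times $1+\epsilon x^2+y^2$, so solutions exist for all time.

In case (i), a spike is an upward crossing of $x_0$. In cases (ii) and (iii), it is the first upward crossing of $x_*$ after a downward crossing of $-x_*$, with any fixed $x_*>0$ in case (iii). Let $T_1,T_2,\dots$ be the interspike intervals, let $\langle\cdot\rangle$ be the average over the first $n$ of them, and put $NV^2=\langle T^2\rangle/\langle T\rangle^2-1$. An estimate for such a quantity means that, from every initial point, its lower and upper limits as $n\to\infty$ almost surely satisfy the estimate.

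Throughout, $D$ is large, and $c,C$ are positive constants independent of $D$. For a random variable, $Z=\OO(K)$ means that $(\EE|Z|^p)^{1/p}\le C_pK$ for every $p\ge1$. We use standard stochastic calculus~\cite{ry} and the following law of large numbers. If $Z_n$ is $\mathcal F_{n+j}$-measurable for a fixed $j$ and $\sup_n\EE Z_n^2<\infty$, then the averages of $Z_n-\EE[Z_n|\mathcal F_n]$ tend to zero almost surely. This is the martingale strong law, applied to each residue class modulo $j$.

\subsection{Scaled equations}

In case (i), set $\sigma=D/\epsilon$, $A=\sigma\sqrt{3\epsilon}$ and
\[
s=\sigma^2t,\qquad X=(x-x_0)/A,\qquad Y=\sigma^2[y-h(x_0)]/A .
\]
With a rescaled Wiener process, Eq.~(\ref{fhn}) becomes
\begin{equation}
dX=X\circ dW+(\mu X+\gamma X^2-X^3-\eta Y)\,ds,\qquad dY=(X+\alpha)\,ds,
\label{scaled}
\end{equation}
where $\mu=(1-x_0^2)/(\epsilon\sigma^2)$, $\gamma=-x_0A/(\epsilon\sigma^2)$, $\alpha=(x_0+a)/A$ and
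\[
\eta=e^{-L},\qquad L=\ln(D^4/\epsilon^3).
\]
Write $\delta=1/D$, which is a constant multiple of $e^{-L/4}$. We use only that $|\mu|+|\gamma|\le C\delta$ and $c\delta\le|\alpha|\le C\delta$.

Let $\Theta=W+\int(\mu+\gamma X-X^2)\,ds$. The function $Xe^{-\Theta}$ is differentiable, with derivative $-\eta Ye^{-\Theta}$. At a zero of $X$ with $Y\ne0$, therefore, $X$ crosses in the direction of $-Y$. At a zero with $Y=0$ we have $\dot Y=\alpha\ne0$, and $X$ touches zero without crossing. All zeros are thus isolated.

A \emph{half-cycle} is the interval between two successive crossings. The map $(X,Y)\to(-X,-Y)$ only reverses the signs of $\alpha$ and $\gamma$. It is therefore enough to study $X\ge0$, for both signs of $\alpha$, up to the time $H$ of the next crossing. At that time $Y_H>0$.

The key step is a change of variable in which the force of the outer wall becomes the velocity of $Y$. Choose $\omega=1$ or $\omega=|\alpha|$, and put $\kappa=\sqrt\pi$ and
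\[
R=X+\eta\omega,\qquad q=X/R,\qquad m=e^{R^2}\mathrm{erfc}\,R,\qquad V=\int_R^\infty e^{r^2}\mathrm{erfc}(r)\,\frac{dr}{r}.
\]
We have $dm/dR=2Rm-2/\kappa$, $0<m\le1$, $mR\le1/\kappa$ and $1-m\le2R/\kappa$. Hence $V'=-m/R$ and $V''=m/R^2-2m+2/(\kappa R)$, and It\^o's formula gives
\begin{equation}
dV=-mq\,dW+\Big[\frac X\kappa+b+O(\delta)\Big]ds,\qquad b=m(1-q)\Big(\frac Y\omega-\frac q2\Big).
\label{V}
\end{equation}
The $O(\delta)$ term is $-mq(\mu+\gamma X)-q\eta\omega(mX+1/\kappa)$. Since $V=-\ln R+O(1)$ for $R\le1$, we have $0<V<2L-1$, and $X\le Ce^{-V}$ when $V\ge1$. Also,
\begin{gather}
m^2q^2+m(1-q)+X\ge c,\qquad 1-q\le Ce^{V-L},\qquad |b|\le C(1+|Y|)e^{V-L},
\label{b1}\\
b\ge\tfrac12m(1-q)\ \text{ if }Y\ge\omega,\qquad b\le-m(1-q)\ \text{ if }Y\le-\omega .
\label{b2}
\end{gather}
Define $G_+=(V+1)^2$ and $G_-=(2L-V)^2+4LY$. Their drifts are
\[
m^2q^2+2(V+1)(X/\kappa+b)+O(L\delta)\quad\text{and}\quad m^2q^2-2(2L-V)(X/\kappa+b)+4LX+O(L\delta).
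\]
By Eqs.~(\ref{b1}) and (\ref{b2}), $G_+$ has drift at least $c$ when $Y\ge\omega$, and also when $V\le3L/4$ and $|Y|\le4$. Similarly, $G_-$ has drift at least $c$ when $Y\le-\omega$.

\subsection{Bounds on a half-cycle}

\begin{lemma}\label{lem:drift}
Suppose that, up to a stopping time $\theta$, a process $G$ has drift at least $c$ and noise coefficient bounded by $CL$, and that $G-G_0\le K$. Then $\theta=\OO(K+L^2)$.
\end{lemma}
\pf On $\{\theta>s\}$ the martingale part of $G$ at time $s$ is at most $K-cs$. For $s\ge2K/c$, the exponential martingale inequality bounds the probability of this by $\exp(-c's/L^2)$. \done

\begin{lemma}\label{lem:half}
For any initial point with $X_0\ge0$:
(a) $H=\OO(L^2+L\max(-Y_0,0))$;
(b) $Y_H=\OO(L)$ if $Y_0\le1$;
(c) $\PP(Y_H\ge3)\ge1/5$ if $\alpha<0$ and $Y_0<0$.
\end{lemma}
\pf Take $\omega=|\alpha|$, and let $\theta$ be the first time at which $Y\ge-2$. Lemma~\ref{lem:drift} with $G_-$ gives $\theta=\OO(L^2+L\max(-Y_0,0))$. From any state with $Y\ge-2$, we attempt to end the half-cycle in three stages. Each stage is allowed a time $KL^2$, with $K$ a large constant. Since $\dot Y\ge-|\alpha|$, the variable $Y$ can fall only by $o(1)$ during the attempt.

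\emph{Stage 1: wait until $V\le L/2$ or the half-cycle ends.} While $V>L/2$ we have $X\le|\alpha|/2$, so $Y$ is monotone with speed at least $|\alpha|/2$. It spends a time at most $4$ in $|Y|<\omega$. It spends at most one time interval on each side of this strip, and there $G_+$ or $G_-$ applies. The stage lasts $\OO(L^2)$.

\emph{Stage 2: wait until $Y\ge4$ or $V=3L/4$.} By $G_+$, this takes $\OO(L^2)$. During this stage $V-Y/\kappa$ has drift $O(\delta)$. Since $V$ is positive and starts at or below $L/2$, optional stopping shows that it reaches $3L/4$ in the allowed time with probability at most $2/3+o(1)$. We count that outcome as a failure.

\emph{Stage 3: wait until the half-cycle ends.} Now $Y\ge3$ throughout the allowed time, so $G_+$ applies again.

For large $K$, each stage overruns with probability at most $1/30$. The attempt therefore succeeds with probability at least $1/5$. After a failure, $Y\ge-3$, and the return to $Y\ge-2$ takes $\OO(L^2)$. Summing over a number of attempts with a geometric tail gives $H-\theta=\OO(L^2)$, which proves (a).

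If $\alpha<0$ and $Y_0<0$, then $Y$ stays negative in the first Stage 1, and no crossing can occur there. The first attempt can then succeed only through Stage 3. This proves (c).

For (b), suppose that $Y_H>1$, and integrate Eq.~(\ref{V}) from the last time at which $Y=1$. On this interval $b\ge0$, so
\[
\frac{Y_H-1}{\kappa}\le2L+2\sup_{\theta\le s\le H}\Big|\int_\theta^smq\,dW\Big|+C\delta(H-\theta).
\]
The right side is $\OO(L)$ by the Burkholder-Davis-Gundy inequality. \done

\section{Results and discussion}
\label{sec:results}

\subsection{One gate: constant coherence resonance}

\begin{theorem}\label{th:one}
In case (i), for every $\beta<1$, as $D\to\infty$,
\begin{equation}
NV=\sqrt{\frac7{24}}+O(L^{-\beta}),\qquad
\langle T\rangle=\frac{8\epsilon^2L^2}{D^2}\,[1+O(L^{-\beta})].
\label{main}
\end{equation}
With the same error, the serial correlation coefficient is $1/14$ at lag one and $0$ at each larger lag. Moreover, for $0\le\lambda\le1$ and $k=\sqrt{2\lambda}$,
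\begin{equation}
\Big\langle\exp\Big(-\frac{\lambda D^2T}{\epsilon^2L^2}\Big)\Big\rangle
=\frac1{\cosh k\,\cosh2k\,(\cosh k+k\sinh k)}+O(L^{-\beta}).
\label{law}
\end{equation}
\end{theorem}

We first find the joint law of the length of a half-cycle and its overshoot. Put $\Lambda=L-10\ln L$ and $e_L=(\ln L)/L$.

\begin{lemma}\label{lem:laplace}
Start from $X_0=0$ and $Y_0\le-3$. Let $z=-Y_0/(\kappa\Lambda)$ and $z'=Y_H/(\kappa\Lambda)$. Then $\PP(Y_H<3)\le C(1+z)e_L$. For $0\le\lambda\le1$ and $0\le\nu\le2$,
\begin{equation}
\EE\,e^{-\lambda H/\Lambda^2-\nu z'}=\frac{e^{-zk\tanh k}}{\cosh k\,(\cosh k+\nu k^{-1}\sinh k)}+O\big((1+z)e_L\big).
\label{kernel}
\end{equation}
\end{lemma}
\pf We may assume that $z\le L$, since otherwise the claims are trivial. Take $\omega=1$, so that $V$ has its maximum $V_{\max}=L+O(1)$ at $X=0$. Let $\tau_*\le H$ be the first time at which both $V\ge\Lambda$ and $Y\ge-2$. Let $\tau$ be the smallest of $\tau_*$, $L^4$ and the time at which $Y$ reaches $L^2$. Since $\sup_{s\le H}Y\le Y_H+|\alpha|H$, Lemma~\ref{lem:half} gives $\PP(\tau\ne\tau_*)\le C/L$.

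Before $\tau$, Eq.~(\ref{b1}) gives $|b|+(1-q)\le CL^{-8}$ wherever $V\le\Lambda$. Wherever $V>\Lambda$ we have $Y<-2$, and hence $b\le-m(1-q)$. From $dY=(X+\alpha)ds$, and from $X\le Ce^{-V}$ for $V\ge1$, we also get
\begin{equation}
\EE\int_0^\tau X\,ds\le C(1+z)L,\qquad
\int_0^\tau X\,\ind_{\{-3\le Y\le5\}}\,ds\le9,\qquad
XV\le10X\ln L+CL^{-9}.
\label{est}
\end{equation}

\emph{Step 1: little time is spent at the inner wall.} Define $\Psi(V)$ by $\Psi'(V)=-[1+V_{\max}-\max(V,\Lambda)]$. Then $-C\ln L\le\Psi'\le-1$, and $\Psi''=\ind_{\{V>\Lambda\}}$. By Eq.~(\ref{b1}), the drift of $\Psi$ before $\tau$ is at least $c\,\ind_{\{V>\Lambda\}}-C(X+L^{-8})\ln L$. The range of $\Psi$ has length at most $CL\ln L$. Therefore
\begin{equation}
\EE\int_0^\tau\ind_{\{V>\Lambda\}}\,ds\le C(1+z)L\ln L .
\label{occ}
\end{equation}

\emph{Step 2: the gate opens while $X$ is far from it.} Let $\tilde\chi(Y)$ rise smoothly from $0$ at $Y\le-3$ to $1$ at $Y\ge-2$. Stop the process $\tilde\chi(Y)V$ at $\tau$, or earlier if $Y$ reaches $5$. It starts at zero, and its drift is at most $CX\ind_{\{-3\le Y\le5\}}\ln L+CL^{-8}$. Its final mean is thus at most $C\ln L$. On the event $\{\tau=\tau_*,\,Y_\tau<4\}$, $Y$ has not reached $5$, and the final value is at least $\Lambda$. Hence the event
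\[
\mathcal G=\{\tau=\tau_*,\ Y_\tau\ge4\}
\]
has probability at least $1-Ce_L$. On $\mathcal G$ we have $V_\tau=\Lambda$, by continuity.

\emph{Step 3: an approximate martingale.} Put $u=V/\Lambda$ and $\ell=Y/(\kappa\Lambda)$, and define
\[
\varphi_-=e^{\ell k\tanh k}\,\frac{\cosh[k\max(1-u,0)]}{\cosh k},\qquad
\varphi_+=e^{-\nu\ell}\Big(\cosh ku+\nu\frac{\sinh ku}{k}\Big).
\]
Both functions satisfy $\frac12\partial_u^2\varphi_\pm=\lambda\varphi_\pm$ for $u<1$. Both satisfy $(\partial_u+\partial_\ell)\varphi_\pm=0$ at $u=0$, and both equal $1$ at $u=\ell=0$. In addition, $\partial_u\varphi_-=0$ for $u\ge1$.

Let $\varphi=(1-\chi)\varphi_-+\chi\varphi_+$, where $\chi(Y)$ rises smoothly from $0$ at $Y\le-2$ to $1$ at $Y\ge-1$. Up to time $\tau$, the function $\varphi$ is bounded, and $\varphi_+$ is used only where $u\le1$. It is $C^1$ with bounded, piecewise continuous second derivatives, so It\^o's formula applies. Apart from the exponential factor and an error $O(L^{-8})$, the drift of $e^{-\lambda s/\Lambda^2}\varphi$ is
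\[
\frac{\lambda\varphi}{\Lambda^2}\big(m^2q^2\ind_{\{u<1\}}-1\big)
+\frac X{\kappa\Lambda}(\partial_u+\partial_\ell)\big[(1-\chi)\varphi_-+\chi\varphi_+\big]
+\chi'(Y)X(\varphi_+-\varphi_-),
\]
where $\chi$ is held fixed in the middle term. The term $b\,\partial_u\varphi/\Lambda$ belongs to the error, because it vanishes for $u\ge1$. By the properties of $\varphi_\pm$, the absolute value of the drift is at most
\[
\frac C{\Lambda^2}\big[\ind_{\{V>\Lambda\}}+X(1+V)\big]+\frac C\Lambda X(1+V)\ind_{\{-2\le Y\le-1\}}+CL^{-8}.
\]
By Eqs.~(\ref{est}) and (\ref{occ}), its integral up to $\tau$ has mean $O((1+z)e_L)$. We evaluate $\varphi$ at the start, where $u>1$, and on $\mathcal G$, where $u=1$. This gives
\begin{equation}
\Big(\cosh k+\nu\frac{\sinh k}k\Big)\,\EE\big[e^{-\lambda\tau/\Lambda^2-\nu\ell_\tau};\mathcal G\big]
=\frac{e^{-zk\tanh k}}{\cosh k}+O\big((1+z)e_L\big).
\label{attau}
\end{equation}

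\emph{Step 4: the rest of the half-cycle is short.} On $\mathcal G$, continue up to $H'=\min(H,\tau+L^4)$. During this time $Y\ge3$, so $b\ge0$. The variable $V$ can rise by at most $V_{\max}-\Lambda\le C\ln L$. Taking conditional means in Eq.~(\ref{V}) gives $\EE|Y_{H'}-Y_\tau|\le C\ln L$. Doing the same with $G_+$ gives $\EE(H'-\tau)\le CL\ln L$. In particular, $H'=H$ and $Y_H\ge3$ except with probability $O(e_L)$. We may thus replace $(\tau,\ell_\tau)$ by $(H,z')$ in Eq.~(\ref{attau}) and drop $\mathcal G$, at a cost $O(e_L)$. \done

\noindent\emph{Proof of Theorem~\ref{th:one}.} Let $Y_n$ be the value of $Y$ at the $n$th crossing, and let $\mathcal F_n$ be the history up to that crossing. We condition on the first crossing, which occurs at a finite time by Lemma~\ref{lem:half}. Put $z_n=|Y_n|/(\kappa\Lambda)$, and let $\Lambda^2\hat H_n$ be the length of the half-cycle that ends at crossing $n$. By Lemma~\ref{lem:half}, every moment of $z_n$ given $\mathcal F_{n-1}$, and of $\hat H_n$ given $\mathcal F_{n-2}$, is bounded uniformly in $D$. The law of large numbers gives the same bounds for the empirical moments.

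Let $B_n$ be the indicator of $|Y_n|<3$. Lemma~\ref{lem:laplace} gives
\[
\EE[B_{n+1}|\mathcal F_n]\le B_n+C(1+z_n)e_L .
\]
In every second half-cycle $\alpha<0$, and Lemma~\ref{lem:half}(c) then replaces $B_n$ on the right by $\frac45B_n$. Hence $\EE[B_{n+2}|\mathcal F_n]\le\frac45B_n+C(1+z_n)e_L$. It follows that the long-run average of $B_n$ is $O(e_L)$.

The main term in Eq.~(\ref{kernel}) is an exponential function of $z$, so the equation can be iterated backward through $j$ consecutive half-cycles. Give them the Laplace variables $\lambda_1,\dots,\lambda_j\in[0,1]$. Put $k_i=\sqrt{2\lambda_i}$, $\nu_i=k_i\tanh k_i\le2$ and $\nu_{j+1}=0$. One further step, with $\lambda=0$, removes the dependence on the initial overshoot. We obtain
\[
\EE\Big[\exp\Big(-\sum_{i=1}^j\lambda_i\hat H_{n+1+i}\Big)\Big|\mathcal F_n\Big]=\Phi+O\big(B_n+(1+z_n)e_L\big),
\]
where
\begin{equation}
\Phi=\frac1{1+\nu_1}\prod_{i=1}^j\frac1{\cosh k_i\,(\cosh k_i+\nu_{i+1}k_i^{-1}\sinh k_i)} .
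\label{Phi}
\end{equation}
Now average over the indices $n$ of either parity. The empirical Laplace transform equals $\Phi+O(e_L)$.

The bounds on the empirical moments bound all derivatives of this transform. Approximate its first and second derivatives at zero by one-sided finite differences that are exact on polynomials of degree less than $r$, with step $d=e_L^{1/r}$. The derivatives then differ from those of $\Phi$ by at most $C_r(e_L/d^2+d^{r-2})=O(e_L^{1-2/r})$. For large $r$ this is $O(L^{-\beta})$.

Expanding Eq.~(\ref{Phi}) gives
\[
\ln\Phi=-4\sum_i\lambda_i+4\sum_i\lambda_i^2+\frac43\sum_i\lambda_i\lambda_{i+1}+O(|\lambda|^3).
\]
In the limit, a half-cycle thus has mean $4$ and variance $8$. Neighbors have covariance $4/3$, and all other pairs are uncorrelated. An interspike interval consists of two half-cycles. It has mean $8$, variance $16+8/3=56/3$, and covariance $4/3$ with the next interval. Therefore $NV^2=56/192=7/24$, and the serial correlation is $4/56=1/14$. For $j=2$ and $\lambda_1=\lambda_2$, Eq.~(\ref{Phi}) reduces to the main term of Eq.~(\ref{law}). Finally, the unit of time is $\Lambda^2/\sigma^2=(\epsilon L/D)^2[1+O(e_L)]$. \done

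Theorem~\ref{th:one} contains the two features of CCR: $NV$ stops depending on the noise level, and the frequency rises with it. The plateau does not depend on $\epsilon$, $a$ or $x_0$. The positive serial correlation has a simple origin. A long wait at an open gate produces a large overshoot, which takes long to undo.

\subsection{Two gates: perfect coherence}

\begin{theorem}\label{th:two}
In case (ii), let $y_*=h(x_*)>0$. As $D\to\infty$,
\begin{equation}
NV^2=\frac{\sqrt{3\pi}\,\epsilon^{3/2}}{2y_*}\,\frac{\ln D}D\,[1+O(1/L)],\qquad
\langle T\rangle=8y_*\sqrt{\frac{3\epsilon}\pi}\,\frac{\ln D}D\,[1+O(1/L)].
\label{two}
\end{equation}
\end{theorem}
\pf A \emph{passage} runs from a spike to the next downward crossing of $-x_*$. The return trip is a passage of the reflected system, in which $a$ is replaced by $-a$. We treat both signs together.

Use the scaled variables with $x_0=x_*$, so that $\alpha=(x_*\pm a)/A$. Equation~(\ref{scaled}) holds for $x\ge x_*/2$. In the middle region $|x|\le x_*$, the velocity $\dot Y$ has the sign of $\alpha$ and has size between $c\delta$ and $C\delta$, because $a>x_*$. A passage starts at $X=0$ with $Y_0<0$. The hysteresis gap has scaled width
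\[
\Delta=\frac{2y_*\sigma^2}{A}=\frac{2y_*D}{\sqrt3\,\epsilon^{3/2}} .
\]
If a passage ends at $Y=Y_{\rm end}$, the next one starts, in its own coordinates, at $Y_0=-\Delta-Y_{\rm end}$.

\emph{Step 1: any stay in the middle region lasts $\OO(L^2)$.} In that region put $w(x)=\int_0^xdx'/(|g(x')|+D^{-5})$ and $Q=|g|/(|g|+D^{-5})$. Then $|w|\le CL$, and It\^o's formula gives
\[
dw=-Q\,dW+(1-Q)\big[\epsilon D^3(h(x)-y)+O(1)\big]ds .
\]
The variable $y$ is monotone, with speed at least $cD^{-2}$ in the time $s$. It therefore spends a time $O(1)$ within $D^{-2}$ of $\pm y_*$, and it passes at most once through each of the three remaining ranges. On each range we use the function $(w-w_y)^2$, for a suitable $w_y$.

In the upper range, take $w_y=w(x_*)+1$. In the lower range, take $w_y=w(-x_*)-1$. Since $|h|\le y_*$ in the middle region, the drift is at least $Q^2+2(1-Q)\ge1$ in both cases.

In the central range, take $w_y=w(x_y)$, where $h(x_y)=y$ and $|x_y|<x_*$. Since $h$ is increasing there, $(w-w_y)(h(x)-y)\ge0$. First hold $w_y$ fixed. If $|g|\ge D^{-3}$, then $1-Q\le D^{-2}$, and the drift is at least $1/2$. If $|g|<D^{-3}$, then $x$ is within $D^{-3}$ of a gate, while $x_y$ is at least $D^{-2}$ from both gates. Hence $|h(x)-y|\ge D^{-2}/2$ and $|w-w_y|\ge1$, and the drift is at least $1$. The motion of $w_y$ is monotone, so it contributes at most $CL^2$ in total. After subtracting this contribution, we can apply Lemma~\ref{lem:drift} on each range.

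\emph{Step 2: the end of a passage.} Let $\theta$ be the first time at which $Y\ge-2$. We claim that, uniformly in $Y_0<0$, the passage ends at time $\theta+\OO(L^2)$ and $Y_{\rm end}=\OO(L)$.

By Lemma~\ref{lem:half}, $x$ enters the middle region at time $\theta+\OO(L^2)$, with $0<Y=\OO(L)$. It can return to $x>x_*$ only when $Y<0$. If $\alpha>0$, this never happens, and Step 1 proves the claim. If $\alpha<0$, each visit to $x\ge x_*$ ends with $Y\ge3$ with probability at least $1/5$. A return then needs a stay longer than $c/\delta$ in the middle region, which has probability $o(1)$. The number of returns thus has a geometric tail. At a return, $|Y|$ is at most $C\delta$ times the length of the preceding stay. Each new visit therefore lasts $\OO(L^2)$ and ends with $Y=\OO(L)$. Summing over the returns proves the claim.

The same argument shows that a first passage begins at a finite time, from any initial point.

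\emph{Step 3: crossing the gap.} Assume that $|Y_0+\Delta|\le D^{1/4}$. Lemma~\ref{lem:half} gives $\theta=\OO(LD)$. We stop the process at time $D^{3/2}$ if $\theta$ has not occurred by then. This affects an event whose probability is smaller than every power of $\delta$, so it changes none of the moment estimates below. We then have $2\le|Y|\le2\Delta$.

Put $U=\ln X$, $\zeta=\eta|Y|$ and $\Gamma=-\ln\zeta$, so that $3\ln D-C\le\Gamma\le L$. Then
\[
dU=dW+(-e^{2U}+\zeta e^{-U}+\mu+\gamma X)\,ds .
\]
We use the standard corrector method of stochastic averaging~\cite{psv}, with estimates that are uniform in $\zeta$. Let a bar denote the mean with respect to the weight $\Pi(U)=\exp(-e^{2U}-2\zeta e^{-U})$. We have $\int\Pi\,dU=\Gamma+O(1)$ and $\int e^U\Pi\,dU=\kappa/2+O(\zeta L)$. The mean velocity of $Y$ is therefore
\[
J=\overline X+\alpha=\frac\kappa{2\Gamma}[1+O(1/L)] .
\]
Let $f(U,\zeta)$ be smooth, with $|f|+|\zeta\partial_\zeta f|\le1$, and put $F=f-(\bar f/J)(X+\alpha)$. Then $\bar F=0$. Since $\int2\zeta e^{-U}\Pi\,dU\le1$, differentiation of the means gives $|F|+|\zeta\partial_\zeta F|\le C(1+LX)$. Define $\psi(U,\zeta)$ by $\psi(0,\zeta)=0$ and
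\[
\psi_U=\frac2{\Pi(U)}\int_{-\infty}^UF\,\Pi\,dU'=-\frac2{\Pi(U)}\int_U^\infty F\,\Pi\,dU' .
\]
It solves $\frac12\psi_{UU}+(-e^{2U}+\zeta e^{-U})\psi_U=F$.

For $U\le0$ we use the first integral. There $\Pi(U')/\Pi(U)\le Ce^{-r}$, with $r=2\zeta(e^{-U'}-e^{-U})\ge0$, and $\zeta\partial_\zeta$ multiplies this ratio by $-r$. For $U\ge0$ we use the second integral, where the ratio is at most $C\exp(e^{2U}-e^{2U'})$. The result is
\[
|\psi_U|+|\zeta\partial_\zeta\psi_U|\le
\begin{cases}Ce^{U+\Gamma},&U\le-\Gamma,\\ CL,&-\Gamma\le U\le0,\\ CLe^{-U},&U\ge0.\end{cases}
\]
Integration gives $|\psi|+|\zeta\partial_\zeta\psi|\le CL^2$. Also, $\psi$ has a finite limit at the starting point $X=0$. It\^o's formula now yields
\begin{equation}
\int_0^\theta f\,ds=\int_{Y_0}^{-2}\frac{\bar f}J\,dY-\int_0^\theta\psi_U\,dW+\OO(L^3).
\label{avg}
\end{equation}
The remainder has three parts. The boundary values of $\psi$ are $O(L^2)$. The integral of $(\mu+\gamma X)\psi_U$ is at most $C\delta L(\theta+\Delta)$. The integral of $(X+\alpha)\partial_Y\psi$ is at most
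\[
CL^2\int_0^\theta\frac{|X+\alpha|}{|Y|}\,ds\le CL^2(\ln|Y_0|+|\alpha|\theta).
\]
Each part is $\OO(L^3)$, because $\delta\theta=\OO(L)$.

Taking $f=1$ in Eq.~(\ref{avg}) gives
\[
\theta=S(Y_0)-M+\OO(L^3),\qquad S(Y_0)=\int_{Y_0}^{-2}\frac{dY}J,\qquad M=\int_0^\theta\psi_U\,dW .
\]
For this $f$, the first formula for $\psi_U$ gives $\psi_U=2(U+\Gamma)+O(1+Le^U)$ on $[-\Gamma,0]$. Here we used $\int_{-\infty}^Ue^{-r}dU'=U+\Gamma+O(1)$. Consequently $\overline{\psi_U^2}=\frac43\Gamma^2+O(L)$.

To find $\EE M^2=\EE\int_0^\theta\psi_U^2\,ds$, apply Eq.~(\ref{avg}) again, with $f=\psi_U^2/(CL^2)$, and take means. Write $\Gamma=\Gamma_*+\ln(\Delta/|Y|)$, where $\Gamma_*=3\ln D+O(1)$. Integration over $Y$ gives
\begin{equation}
S(-\Delta)=\frac{2\Gamma_*\Delta}\kappa[1+O(1/L)],\qquad
\EE M^2=\frac{8\Gamma_*^3\Delta}{3\kappa}[1+O(1/L)] .
\label{SM}
\end{equation}

\emph{Step 4: interval statistics.} Condition on the history at the start of the preceding passage. By Step 2, $Y_0+\Delta=\OO(L)$. The assumption of Step 3 thus fails only with a probability smaller than every power of $\delta$. By Lemma~\ref{lem:half}(a) this event is negligible in every moment, and we set $M=0$ on it. Otherwise $|S(Y_0)-S(-\Delta)|\le CL|Y_0+\Delta|$.

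Each passage therefore has length $S(-\Delta)-M+\OO(L^3)$. The constant $S(-\Delta)$ depends on the direction of the passage but is not random. The martingale terms of the two passages in an interval are orthogonal. By the law of large numbers and Eq.~(\ref{SM}), the intervals $\sigma^2T$ have mean $4\Gamma_*\Delta/\kappa$ and variance $16\Gamma_*^3\Delta/(3\kappa)$, with relative errors $O(1/L)$. Hence $NV^2=\kappa\Gamma_*(3\Delta)^{-1}[1+O(1/L)]$. Substituting the values of $\Gamma_*$, $\Delta$ and $\sigma$ gives Eq.~(\ref{two}). \done

With two gates, any prescribed degree of coherence is reached and then kept at all higher noise levels. The frequency again rises with the noise, now as $D/\ln D$.

\subsection{No gate: loss of coherence}

It was suggested in Ref.~\cite{source} that additive noise cannot produce CCR. We confirm this for the fast equation.

\begin{theorem}\label{th:zero}
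In case (iii), $NV\ge cD^{1/4}$ for large $D$.
\end{theorem}
\pf Rescale by $x=\sigma^{1/2}X$, $y=\sigma^{3/2}Y$ and $s=\sigma t$. Then
\[
dX=dW+\epsilon^{-1}(X/\sigma-X^3/3-Y)\,ds,\qquad dY=\sigma^{-2}(X+a\sigma^{-1/2})\,ds,
\]
and the thresholds are at $\pm x_*\sigma^{-1/2}$. The function $\epsilon X^2+\sigma^2Y^2+\epsilon X\tanh Y$ is bounded below. For large $\sigma$, its drift is at most $C-\frac12(X^4+|Y|)$. Its martingale part has quadratic variation at most $C\int(1+X^2)ds$, and is thus almost surely $o(\int(1+X^4)ds)$. The long-time average of $X^4+|Y|$ is therefore at most $C$. Hence the trajectory spends more than half of its time in a compact set $\mathcal K$ that does not depend on $\sigma$.

Cover the visits to $\mathcal K$ by successive disjoint windows of unit length, each starting in $\mathcal K$. For large $s$, at least $s/2$ windows begin before time $s$. Consider the following event in a window. The path keeps $|X|\le C$. It first makes $c\sigma^{1/2}$ spikes, then stays above $1$ for a time $1/4$, and then visits $-1$ and $1$ in turn.

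For Brownian motion this event has probability at least $c$, by L\'evy's downcrossing theorem and the Markov property. The drift of $X$ is bounded in the window as long as $|X|\le C$. By Girsanov's theorem, the event thus has probability at least $c'>0$ for $X$. Whenever it occurs, the window contains a complete interval of length at least $1/4$.

By the law of large numbers, the $n$ intervals completed by a large time $s$ satisfy $n\ge c\sigma^{1/2}s$, $\sum T_i^2\ge cs$ and $\sum T_i\le s$, in scaled time. Therefore $1+NV^2=n\sum T_i^2/(\sum T_i)^2\ge c\sigma^{1/2}$. \done

\section{Conclusion}
\label{sec:concl}

We have proved that the FitzHugh-Nagumo equations show CCR under white noise that acts at all times. Of the three couplings studied, the one without a zero loses coherence, the one with a single zero gives the universal plateau $\sqrt{7/24}$, and the one with two zeros gives perfect coherence. In the last two cases, the frequency shift follows from the same calculation. The protection that was imposed as a rule in Ref.~\cite{source} arises here from the dynamics at the zeros of the coupling.

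The results are asymptotic, and the error bounds in Theorems~\ref{th:one} and~\ref{th:two} decay only logarithmically in $D$. We do not claim that the one-gate plateau is the minimum of $NV$ over all noise levels. The strong-noise oscillation has an amplitude that grows with $D$, so it differs from the deterministic relaxation cycle. We have not treated noise in the parameter $a$ or a periodic signal, and we have not shown that gates operate in the device of Ref.~\cite{ujt}. An FHN circuit in which the noise is multiplied by the voltage would allow a direct test of the two parameter-free predictions, $NV^2=7/24$ and serial correlation $1/14$.

\begin{thebibliography}{99}
\bibitem{pk} A. S. Pikovsky and J. Kurths, Phys. Rev. Lett. \textbf{78}, 775 (1997).
\bibitem{review} B. Lindner, J. Garc\'ia-Ojalvo, A. Neiman, and L. Schimansky-Geier, Phys. Rep. \textbf{392}, 321 (2004).
\bibitem{ujt} Md. Nurujjaman \emph{et al.}, Phys. Rev. E \textbf{80}, 015201(R) (2009).
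\bibitem{source} Md. Nurujjaman, \emph{Modeling noise induced resonance in an excitable system: An alternative approach}, arXiv:0910.0681.
\bibitem{sigeti} D. Sigeti and W. Horsthemke, J. Stat. Phys. \textbf{54}, 1217 (1989).
\bibitem{llb} B. Lindner, A. Longtin, and A. Bulsara, Neural Comput. \textbf{15}, 1761 (2003).
\bibitem{zheng} C. Zheng, \emph{Trade-off between coherence and dissipation for excitable phase oscillators}, arXiv:2412.16603.
\bibitem{freidlin} M. I. Freidlin, J. Stat. Phys. \textbf{103}, 283 (2001).
\bibitem{muratov} C. B. Muratov, E. Vanden-Eijnden, and W. E, Physica D \textbf{210}, 227 (2005); R. E. L. DeVille, E. Vanden-Eijnden, and C. B. Muratov, Phys. Rev. E \textbf{72}, 031105 (2005).
\bibitem{circuit} \emph{A comparative study of noise effects in a FitzHugh-Nagumo circuit}, HAL archive, hal-01016755.
\bibitem{comtet} A. Comtet and C. Texier, \emph{One-dimensional disordered supersymmetric quantum mechanics: A brief survey}, arXiv:cond-mat/9707313.
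\bibitem{texier} C. Texier, \emph{Individual energy level distributions for one-dimensional diagonal and off-diagonal disorder}, arXiv:cond-mat/0004285.
\bibitem{bauer} M. Bauer and D. Bernard, \emph{Stochastic spikes and strong noise limits of stochastic differential equations}, arXiv:1705.08163.
\bibitem{ry} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed. (Springer, Berlin, 1999).
\bibitem{psv} G. C. Papanicolaou, D. W. Stroock, and S. R. S. Varadhan, \emph{Martingale approach to some limit theorems}, in Duke Turbulence Conference (Duke University, Durham, 1977).
\end{thebibliography}

\end{document}
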